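\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Many points on the Hermitian curve]{Many points on the Hermitian curve: Weierstrass semigroups and codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Weierstrass semigroup of an arbitrary tuple of rational points on the Hermitian curve over $\F_{q^2}$ by means of linear systems whose size does not depend on $q$. We count its gaps asymptotically and show that, for odd $q$, five points already give at least $q^{1/2-o(1)}$ different semigroups. Passing to places of large degree, we then construct, in randomized polynomial time, Goppa codes on this curve with length $q^3$, minimum distance at least $\delta$ and at most $\frac\delta2(3+\ln(q^2/\delta))+o(q^2)$ parity checks, and we decode them up to half of $\delta$. They exceed the Goppa bound by a positive proportion of the genus. For $\delta/q^2$ between $1/e$ and $1$, they improve on one-point, Feng--Rao improved one-point and BCH codes by a constant factor.
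\end{abstract}

\maketitle

\section{Introduction}

The Weierstrass semigroup $H(P_1,\dots,P_n)$ of distinct rational points on a curve consists of those $\alpha\in\N^n$ for which $D_\alpha=\sum\alpha_iP_i$ is the pole divisor of a function. Its complement $G(P_1,\dots,P_n)$ is the set of gaps. Much of the interest in these sets comes from coding theory, where gaps can force the minimum distance of a code above the Goppa bound \cite{GKL,CT}.

The main test case has been the Hermitian curve $\HH\colon x^{q+1}=y^q+y$ over $\F_{q^2}$, of genus $g=q(q-1)/2$. Matthews found the semigroups of pairs \cite{M1} and of collinear tuples \cite{M2} of its rational points. Matthews, Skabelund and Wills \cite{MSW} settled triples. They attach to each triple $T$ a divisor $d(T)$ of $q+1$, its type, and prove that for $q>3$ the semigroups correspond exactly to the types. Two questions remain. What happens for arbitrary tuples? And how much can divisors with larger support do for codes? This paper addresses both.

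To state the first result, put $m=q+1$ and let $h(v,w)=v_1w_1^q-v_2w_3^q-v_3w_2^q$ be the Hermitian form defining $\HH$. Let $P_1,\dots,P_n$ be distinct rational points, with $n\le q^2$. Represent $P_i$ by $v_i\in\F_{q^2}^3$, and choose $w_i\perp v_i$ with $h(w_i,w_i)=1$. A \emph{secant} of $I\subseteq\{1,\dots,n\}$ is a maximal subset $B\subseteq I$ of at least two indices whose points are collinear. Choose $w_B$ orthogonal to these points, with $h(w_B,w_B)=1$. For $i\in B$ we can write
\[
w_B=\gamma_{iB}w_i+t_{iB}v_i,\qquad \gamma_{iB}^{\,m}=1 .
\]

\begin{definition*}
Polynomials $f_i\in\F_{q^2}[t]$, $i\in I$, are \emph{$k$-compatible} if the following holds for each secant $B$ of $I$ and each $0\le s\le|B|-2$. There is a binary form of degree $s$ on $w_B^\perp$ whose value at $v_i$, for every $i\in B$, is the coefficient of $t^s$ in $\gamma_{iB}^k f_i\big((t+t_{iB})/\gamma_{iB}\big)$.
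\end{definition*}

These are $\binom{|I|}2$ linear conditions, and they depend only on $k$ modulo $m$.

\begin{theorem}\label{thm:semigroup}
Given $\alpha\in\N^n$, write $\alpha_i=k_im-a_i$ with $0\le a_i\le q$, and put $k=\sum k_i$ and $e_i=k-a_i$. Let $I$ be the largest set of indices such that $e_i\le|I|-2$ for all $i\in I$. Then $\alpha\in H(P_1,\dots,P_n)$ if and only if there are $k$-compatible polynomials $f_i$, $i\in I$, with $\deg f_i=e_i$ for all $i\in I$.
\end{theorem}

We call $I$ the \emph{core} of $\alpha$. It exists because its defining property is preserved by unions. Thus $\alpha$ is a gap if some $e_i$ is negative, and is not a gap if its core is empty. All other cases are decided by a linear system in fewer than $n^2$ unknowns, however large $q$ is.

\begin{theorem}\label{thm:count}
Fix $n\ge3$ and let $q\to\infty$.
\begin{enumerate}[(a)]
\item Every $n$-tuple of rational points has $q^{2n}/(2\cdot n!)+O(q^{2n-1})$ gaps. If $N_0$ is the number of gaps of any collinear $n$-tuple, then
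\[
\#G(P_1,\dots,P_n)=N_0-\frac{2q^{2n-3}}{(2n-3)(n-1)!}\sum_T\Big(1-\frac1{d(T)}\Big)+O(q^{2n-4}),
\]
where $T$ runs over the three-element subsets of the tuple. In particular, for large $q$ a collinear tuple has more gaps than any noncollinear one.
\item For odd $q$ there are at least $q^{\lfloor n/5\rfloor/2-o(1)}$ distinct semigroups of $n$-tuples.
\end{enumerate}
\end{theorem}

By (b), no classification by divisors of $q+1$ survives at five points. We do not determine the exact number of semigroups for $n\ge4$.

We turn to the codes $C_\Omega(D,G)$. Their minimum distance is known when $G$ is supported on one or two points \cite{YK,HK,Park}, and has been studied for three points \cite{BR} and for a place of degree three \cite{MM,KN}. In all these cases the gain over the Goppa bound is $O(q)$, so a distance $\delta>q$ still costs $\delta+g-O(q)$ parity checks. Xing and Chen \cite{XC} and Yang \cite{Yang} showed by counting divisor classes that much better divisors exist. Their argument gives no efficient way to recognize such a divisor or to decode its code. Our last result supplies both, for a gain of order $g$.

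\begin{theorem}\label{thm:codes}
Let $D$ be the sum of the $q^3$ affine rational points of $\HH$, and let $1\le\delta\le(q-1)^2$. There is a divisor $G$ over $\F_{q^2}$ such that $C_\Omega(D,G)$ has minimum distance at least $\delta$ and redundancy at most
\[
\frac\delta2\Big(3+\ln\frac{q^2}\delta\Big)+O\Big(\frac{q^2}{\log q}\Big),
\]
with an absolute implied constant. A randomized algorithm, which never errs, finds $G$ in expected time polynomial in $q$. Fewer than $\delta/2$ errors can be corrected in time polynomial in $q$.
\end{theorem}

For comparison, let $\delta\sim\theta q^2$ with $0<\theta<1$. The table gives the limit of the redundancy divided by $q^2$.
\[
\begin{array}{l|l|l}
\text{code}&\text{limit}&\theta=1/2\\\hline
\text{one-point Hermitian}&\theta+\frac12&1\\
\text{shortened BCH (designed)}&2\theta&1\\
\text{Feng--Rao improved one-point \cite{FR2,BO}}&\theta+\theta\ln\frac1\theta+\frac12\theta^2&0.972\\
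\text{Theorem \ref{thm:codes}}&\frac32\theta+\frac12\theta\ln\frac1\theta&0.923
\end{array}
\]
The last entry is below the first and third for every $\theta$, and below the second for $\theta>1/e$. It does not reach the nonconstructive Varshamov value $\frac32\theta$.

Both parts of the paper transfer a question about $\HH$ to an auxiliary plane curve: a union of tangent lines in the first, a conic in the second. Restriction to tangent lines appears in \cite{BR,KN}, and is standard in interpolation on jets \cite{AH}. The link between codewords and dependent point sets is developed in \cite{Couvreur}. Places of higher degree were brought into the subject of gaps and codes in \cite{MM}. Our distance estimate is modelled on the order bounds of \cite{FR1,Beelen,DKP}, and our decoder on majority voting \cite{FR1,Duursma}. The new feature is that each step crosses a whole place of degree up to $2q-1$, and that the vote on the resulting unknown syndrome is taken in the rank metric.

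Section \ref{sec:tangent} proves Theorem \ref{thm:semigroup} and Section \ref{sec:count} proves Theorem \ref{thm:count}. Section \ref{sec:conics} finds places of prescribed degree on conics. The codes are built in Section \ref{sec:codes} and decoded in Section \ref{sec:decode}.

\textbf{Notation.} We write $\ell(A)=\dim L(A)$, and $\Omega(A)$ for the space of differentials with divisor at least $A$. The code $C_\Omega(D,G)$ consists of the residue vectors of $\Omega(G-D)$ along $D$; its parity checks are the evaluations of $L(G)$. The space of ternary forms of degree $k$ is $S_k$, which is zero for $k<0$. The zero polynomial has degree $-\infty$. We let $P_\infty$ be the point at infinity and put $E=mP_\infty$. The tangent line at a rational point $P$ cuts out $mP$, so $mP\sim E$. The divisor $(m-3)E$ is canonical.

\section{Tangent lines and semigroups}\label{sec:tangent}

The tangent line at $P_i$ has equation $l_i=h(\cdot,v_i)=0$ and is spanned by $w_i$ and $v_i$. We record the restriction of $F\in S_k$ to it by the polynomial
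\[
F_i(t)=F(w_i+tv_i).
\]
This restriction vanishes at $P_i$ to order $k-\deg F_i$. The line and $\HH$ have contact of order $m$, so they have the same subscheme of length $a$ at $P_i$ for $a\le m$. Hence
\begin{equation}\label{contact}
F|_\HH\text{ vanishes at }P_i\text{ to order at least }a\iff\deg F_i\le k-a\qquad(0\le a\le m).
\end{equation}

\begin{lemma}\label{glue}
Polynomials $f_i$, $i\in I$, of degree at most $k$ are the restrictions $F_i$ of a single $F\in S_k$ if and only if they are $k$-compatible.
\end{lemma}

\begin{proof}
Let $C$ be the union of the lines $l_i=0$, $i\in I$. Line bundles on the plane have no $H^1$, so every section of $\mathcal O_C(k)$ comes from $S_k$. The $f_i$ give sections on the individual lines, and we must decide when these glue at the singular points of $C$.

The singular points are the $w_B$, and the lines through $w_B$ are those indexed by $B$. In the affine chart $w_B+w_B^\perp$ they are the lines through the origin in the directions $v_i$. On the $i$th line our section is
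\[
w_B+tv_i\longmapsto\gamma_{iB}^kf_i\big((t+t_{iB})/\gamma_{iB}\big).
\]
The coordinate ring of a union of lines through the origin is graded. So the sections glue exactly when, for each $s$, their coefficients of $t^s$ are the values at the $v_i$ of a form of degree $s$. For $s\ge|B|-1$ this holds by interpolation.
\end{proof}

Keep the notation of Theorem \ref{thm:semigroup}. Forms of degree $k$ cut out a complete linear series on a smooth plane curve. By \eqref{contact}, therefore,
\begin{equation}\label{space}
L(D_\alpha)=\Big\{F\Big/\prod l_i^{k_i}\ :\ F\in S_k,\ \deg F_i\le e_i\text{ for all }i\Big\}.
\end{equation}

\begin{proposition}\label{dimension}
Let $W$ be the space of $k$-compatible $(f_1,\dots,f_n)$ with $\deg f_i\le e_i$. Then
\[
\ell(D_\alpha)=\dim W+\dim S_{k-n}-\dim S_{k-m}.
\]
\end{proposition}

\begin{proof}
The space of forms $F$ in \eqref{space} maps onto $W$, with kernel $l_1\cdots l_nS_{k-n}$. It also maps onto $L(D_\alpha)$, with kernel the multiples of the equation of $\HH$.
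\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semigroup}]
We have $\alpha\in H(P_1,\dots,P_n)$ if and only if some function in $L(D_\alpha)$ has valuation exactly $-\alpha_i$ at each $P_i$. Indeed, since $n\le q^2$, zeros at the points with $\alpha_i=0$ can be removed by adding a constant. As $a_i+1\le m$, this happens by \eqref{contact} and \eqref{space} exactly when some $F\in S_k$ has $\deg F_i=e_i$ for all $i$.

By Lemma \ref{glue}, it remains to show that if this can be arranged for $i\in I$, then it can be arranged for all $i$. We show that it can be arranged on every $J\supseteq I$, by induction on $|J|$. If $J\ne I$, the maximality of $I$ gives $i\in J$ with $e_i\ge|J|-1$, and then $i\notin I$. Take $F$ which works for $J\setminus\{i\}$. Adding a multiple of $\prod_{j\in J\setminus\{i\}}l_j$ to $F$ does not change $F_j$ for $j\in J\setminus\{i\}$. Since $l_j(v_i)\neq0$, this product restricts on the $i$th line to a polynomial of degree exactly $|J|-1$. We may thus replace $F_i$ by any polynomial of degree at most $k$ in the same residue class modulo this one. As $|J|-1\le e_i\le k$, there is such a polynomial of degree $e_i$.
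\end{proof}

For triples we recover the types of \cite{MSW}. Put $h_{ij}=h(v_i,v_j)$ and
\[
\tau=-\frac{h_{13}h_{32}h_{21}}{h_{12}h_{23}h_{31}}.
\]
The order of $\tau$ is unchanged by automorphisms and permutations. For the standard triples $\{P_\infty,(0,0),(a,b)\}$ of \cite{MSW}, where $a=0$ or $a=b$, substitution gives $\tau=1-a$. So the order of $\tau$ is the type.

\begin{corollary}\label{triples}
Suppose that the core of $\alpha$ is a triple $T$, and that $e_i\in\{0,1\}$ on $T$. Let $u$ be the sum of these three $e_i$. If $d(T)\mid k$, then $\alpha$ is a gap exactly when $u=1$. Otherwise $\alpha$ is a gap exactly when $u=0$.
\end{corollary}

\begin{proof}
If $T$ is collinear, take all $w_i=w_B$. The compatible families of degree at most one are then $f_i=c+t\lambda(v_i)$, with $\lambda$ a binary linear form. The number of nonconstant $f_i$ can be $0$, $2$ or $3$, but not $1$.

Otherwise use $l_1,l_2,l_3$ as coordinates. A family of degree at most one is given by arbitrary values at the three coordinate points. The polynomial $f_1$ is constant when the section on the first line is a multiple of $(h_{13}l_2-h_{12}l_3)^k$, that is, when its values at the two coordinate points on that line are in the ratio $(-h_{13}/h_{12})^k$. The same holds cyclically, and the product of the three ratios is $\tau^k$. So if two of the $f_i$ are nonzero constants, the third is constant if and only if $\tau^k=1$. The patterns with $u\geq2$ always occur, since each value has at most two ratios to avoid.
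\end{proof}

\section{Counting gaps and semigroups}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:count}(a)]
A nonempty core forces $k\le q+n$. For each such $k$ there are $O(q^{n-1})$ choices of $(k_i)$. Only $O(q^{2n-1})$ of these $\alpha$ have a zero coordinate or have some $e_i\in[0,n-2]$. Among the others, the gaps are those with some $a_i>k$. Their number is
\[
\sum_{k=n}^{q}\binom{k-1}{n-1}\big(m^n-(k+1)^n\big)+O(q^{2n-1})=\frac{q^{2n}}{2\cdot n!}+O(q^{2n-1}).
\]

Now compare two tuples. If some $e_i<0$, then $\alpha$ is a gap for both. Suppose that all $e_i\ge0$. A core with at most two elements is empty or has $e_i=e_j=0$, and then $\alpha$ is a gap for neither. There are $O(q^{2n-4})$ vectors $\alpha$ with four or more of the $e_i$ in $[0,n-2]$.

In the remaining case the core is a triple $T$ and all other $e_i$ are at least $n-1$. Given $T$, $k\le q$ and the three values of $e_i$ on $T$, there are $k^{2n-4}/(n-1)!+O(q^{2n-5})$ such $\alpha$; the value $k=q+1$ contributes $O(q^{2n-4})$. By Corollary \ref{triples}, three of the eight patterns are gaps if $d(T)\mid k$, and one is a gap otherwise. Finally, uniformly in $d$,
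\[
\sum_{k\le q,\ d\nmid k}k^{2n-4}=\Big(1-\frac1d\Big)\frac{q^{2n-3}}{2n-3}+O(q^{2n-4}).
\]
This gives the formula. The last assertion follows because $d(T)=1$ exactly for collinear $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}(b)]
The semigroup of a tuple determines those of its subtuples, and for large $q$ any $\lfloor n/5\rfloor$ quintuples can be made disjoint by automorphisms. So we may take $n=5$.

Let $U\subset\F_{q^2}^\times$ be the subgroup of order $m$, and choose an orthogonal basis $w,v,v'$ with norms $1,-1,1$. For distinct $u_1,\dots,u_4\in U$, take the points
\[
v_i=v+u_iv'\quad(1\le i\le4),\qquad v_5=w+v,
\]
with $w_1=\dots=w_4=w$ and $w_5=v'$. The secants are $\{1,2,3,4\}$, with $w_B=w$, and the sets $\{i,5\}$, with $w_B=w+v_i=u_iv'+v_5$. If all $e_i=1$, compatibility says that
\[
f_i=c+t(c'+c''u_i),\qquad f_i(1)=u_i^kf_5(1/u_i)\qquad(1\le i\le4).
\]
Hence $\dim W=5-\rank(1,u_i,u_i^{k-1},u_i^k)_{1\le i\le4}$. Every $k$ with $5\le k\le q+1$ occurs for some $\alpha\in\N^5$ with all $e_i=1$.

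The semigroup determines every $\ell(D_\alpha)$. Indeed, for $\alpha_i>0$ we have $\ell(D_\alpha)>\ell(D_\alpha-P_i)$ exactly when some element of the semigroup is at most $\alpha$ and has $i$th coordinate $\alpha_i$. By Proposition \ref{dimension}, the semigroup therefore determines
\[
\Sigma=\{\,j: 4\le j\le q,\ \det(1,u_i,u_i^j,u_i^{j+1})=0\,\}.
\]

Take $(u_i)=(\zeta^{-2},\zeta^{-1},\zeta,\zeta^2)$ with $\zeta$ a generator of $U$, and put $\eta=\zeta^j$. Unless $\eta^3=1$ or $\eta^4=1$, the $u_i^j$ are distinct. The determinant then vanishes exactly when $(u_i)$ and $(u_i^j)$ have the same cross-ratio, that is, when
\[
(\eta+1+\eta^{-1})^2=(\zeta+1+\zeta^{-1})^2 .
\]
So $|\Sigma|\le10$. Consider the curve
\begin{equation}\label{curve}
\eta+\eta^{-1}+\zeta+\zeta^{-1}+2=0 .
\end{equation}
It contains no coset of a one-dimensional subtorus. By the behaviour at infinity, such a coset would have to be $\eta=-\zeta^{\pm1}$, which is impossible as $q$ is odd. Apart from $O(1)$ exceptions, then, each point $(\zeta,\zeta^j)$ of \eqref{curve} with $\zeta$ a generator has $j$ in the set $\Sigma$ belonging to $\zeta$.

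Put $s=\zeta+\zeta^{-1}$. Equation \eqref{curve} has a solution $\eta\in U$ whenever $s(s+4)$ is a nonsquare in $\F_q$. As a function of $\zeta$, this product has simple zeros at $\zeta^2=-1$. By Weil's bound, its quadratic character, twisted by any character of $U$, has sum $O(\sqrt q)$ over $U$. Sieving for generators, we find $q^{1-o(1)}$ points $(\zeta,\zeta^j)$ as above.

A given $j$ occurs for only $O(\sqrt q)$ of them. To see this, use the pigeonhole principle to choose $a\ge1$ and $b$, both $O(\sqrt q)$ in absolute value, with $aj\equiv b\bmod m$. The points in question satisfy $\eta^a=\zeta^b$, and B\'ezout's theorem applies. So $q^{1/2-o(1)}$ values of $j$ occur, and each semigroup accounts for at most ten.
\end{proof}

\section{Places on conics}\label{sec:conics}

We first note that a bounded number of rational points cannot give a gain of order $g$, whatever their position.

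\begin{proposition}
Let $q\ge4$, let $G$ have degree at most $4g$ and be supported on $n\le q$ rational points, and let $D$ be the sum of the other rational points. Then $C_\Omega(D,G)$ has minimum distance at most $\max\{m,\deg G-2g+2+nq\}$.
\end{proposition}

\begin{proof}
Raise the coefficients of $G$ to multiples of $m$. We can do so to obtain $G'\sim(m-3+a)E$, with $a\ge1$ and $am$ at most the stated bound. Then $a\le2q-2$. At least $q^2-2q\geq a$ lines $y=c$ meet $\HH$ in $m$ points of $D$. If $D'$ is cut out by $a$ of them, then $G'-D'$ is canonical, and gives a nonzero word of weight $am$.
\end{proof}

We shall use places of large degree instead. Fix $b\in\F_{q^2}$ with $b^q+b=1$, and put
\[
z=y-b,\qquad\psi=xz,\qquad N=2q+1 .
\]
Then $x^m=z^q+z+1$, and $\psi$ has pole divisor $NP_\infty$. Its fibres lie on the conics $xz=\lambda$. The function field is generated by $\psi$ and $z$, subject to
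\begin{equation}\label{fibre}
z^m(z^q+z+1)=\psi^m .
\end{equation}
Let $K$ be the extension of $\F_{q^2}$ of degree $\kappa=\lceil5q/\log_2q\rceil$. Thus $|K|^{1/2}\ge32^q$, although $\kappa=o(q)$.

\begin{lemma}\label{pencil}
Let $q$ be sufficiently large and $1\le L\le N-2$. At least $|K|/2N$ elements $\lambda\in K$ have the following properties: $\lambda$ generates $K$ over $\F_{q^2}$, and the fibre $\psi=\lambda$ is unramified and contains a place of degree $L$ over $K$.
\end{lemma}

\begin{proof}
We first show that the geometric monodromy group of $\psi$ contains the alternating group $\mathfrak A_N$. Let $\Gamma$ be the Galois group of $z^m(z^q+z+1)-X$ over $\overline\F_q(X)$. It is transitive, and inertia at $X=0$ is generated by an $m$-cycle.

A proper block has fewer than $m$ elements. If it contains a fixed point of the cycle, it is stable under the cycle and so misses its support. The support is therefore a union of blocks. Since $\gcd(m,N)=1$, the group $\Gamma$ is primitive. A primitive group of degree $N$ with an $m$-cycle, $1<m<N$, is $(N-m+1)$-transitive \cite[Theorem 13.8]{Wielandt}, and here $N-m+1=m$. So two conjugates of the cycle have supports meeting in one point. Their commutator is a $3$-cycle, and $\Gamma\supseteq\mathfrak A_N$. The cyclic base change $X=\psi^m$ preserves this inclusion, as $\mathfrak A_N$ is perfect.

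Let $\chi(\pi)$ be $L$ times the number of $L$-cycles of a permutation $\pi\in\mathfrak S_N$. On the standard representation $V$ of $\mathfrak S_L$, of dimension $L-1$, the determinant $\det(1-\pi)$ is $L$ for an $L$-cycle and $0$ otherwise. Hence $\chi$ is the character of
\[
\sum_{j=0}^{L-1}(-1)^j\operatorname{Ind}_{\mathfrak S_L\times\mathfrak S_{N-L}}^{\mathfrak S_N}\big(\textstyle\bigwedge^jV\boxtimes1\big).
\]
The total dimension is $\binom NL2^{L-1}\le3^N$. As $L\le N-2$, the group $\mathfrak A_N$ is transitive on $L$-subsets, and the stabilizer of one maps onto $\mathfrak S_L$. So the only $\mathfrak A_N$-invariants form one trivial summand, in the term $j=0$.

Let $\rho$ be any other irreducible constituent. By Weil's theorem for Artin $L$-functions \cite{Weil}, the sum of its Frobenius traces over $\mathbb P^1(K)$ is at most $\mathfrak f(\rho)|K|^{1/2}$ in absolute value, where $\mathfrak f(\rho)$ is the degree of the conductor. A local conductor is the integral of the codimension of the invariants of the upper ramification groups \cite[Chapter VI]{Serre}. The permutation representation is faithful, so $\mathfrak f(\rho)$ is at most $\dim\rho$ times the degree of its conductor. That degree is the degree $2g-2+2N=q^2+3q$ of the discriminant of $\psi$, which also bounds the number of branch points. Summing over unramified $\lambda\in K$ gives
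\[
\sum_\lambda\chi(\operatorname{Frob}_\lambda)=|K|+O\big(3^Nq^2|K|^{1/2}\big)=(1+o(1))|K| .
\]
Now $0\le\chi\le N$, and only $O(|K|^{1/2})$ elements lie in proper subfields.
\end{proof}

Fix $\lambda\in K^\times$, put $\varphi=\psi-\lambda$, and let $R$ be a zero of $\varphi$ of degree $L$ over $K$. Write $\Tr$ for the trace from its residue field $K(R)$ to $K$. Let $\Pi_a\subseteq L(aE)$ be the space of functions given by polynomials over $K$ of degree at most $a$ in $x$ and $z$. For an even $\beta$ with $L\le2\beta$, and for $0\le k<\beta/2$, put
\[
A_k=\varphi^{-k}\Pi_{2k},\qquad B_k=\varphi^k\Pi_{\beta-1-2k},
\]
\[
\rho_k=\min(L,4k+1)+\min(L,2\beta-4k-1)-L .
\]
Then $A_kB_k\subseteq\Pi_{\beta-1}$, and $A_kB_l\subseteq\varphi\Pi_{\beta-3}$ for $k<l$.

\begin{lemma}\label{conic}
For nonzero $\xi\in K(R)$, the pairing $(f,f')\mapsto\Tr\big(\xi\,(ff')(R)\big)$ on $A_k\times B_k$ has rank at least $\rho_k$. Moreover $\sum_k\rho_k\ge L(2\beta-L)/4$.
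\end{lemma}

\begin{proof}
In $K(R)$ we have $x=\lambda/z$, so $z$ generates this field. The image of $\Pi_a$ is spanned by $z^{-a},\dots,z^a$ and has dimension $\min(L,2a+1)$. The pairing is nondegenerate on $K(R)\times K(R)$, and the first claim follows.

The function $M(j)=\min(L,j)+\min(L,2\beta-j)-L$ is concave, is symmetric about $\beta$, and vanishes at $0$ and $2\beta$. Its sum over the integers $0\le j\le2\beta$ is $L(2\beta-L)$. By concavity the odd $j$ contribute at least half of this. Since $\beta$ is even, the symmetry exchanges the classes $1$ and $3$ modulo $4$. Finally $\rho_k=M(4k+1)$.
\end{proof}

\section{The codes}\label{sec:codes}

For bounded $q$, one-point codes satisfy Theorem \ref{thm:codes}. We assume from now on that $q$ is large.

Put $\beta^*=m+\delta/m$. For $2\sqrt\delta\le\beta\le\beta^*$, let $Y(\beta)$ be the larger root of $Y(\beta-Y)=\delta$. It increases from $\sqrt\delta$ to $m$. Let $\beta_1$ be the least even integer with $\beta_1\ge2\sqrt\delta$, and put $\beta_i=\beta_1+2(i-1)$. Let $J\ge0$ be least with $\beta_1+2\kappa J\ge\beta^*$, and put $r=\kappa J$.

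For each $0\le j<J$, use Lemma \ref{pencil} to choose $\lambda$ and a place in its fibre of degree
\[
\min\big(\lfloor2Y(\beta_1+2\kappa j)\rfloor,\ 2q-1\big).
\]
We take these $J$ values of $\lambda$ pairwise nonconjugate over $\F_{q^2}$. Now list all their conjugates as $\lambda_1,\dots,\lambda_r$, in $J$ consecutive blocks of length $\kappa$. Let $R_i$ be the corresponding conjugate places, and $L_i$ their degrees. We have $2\sqrt\delta\le L_i\le2Y(\beta)$, where $\beta\le\beta_i$ is the first value in the block of $i$. Hence $L_i\le2\beta_i$ and
\begin{equation}\label{good}
L_i(2\beta_i-L_i)\ge4\delta .
\end{equation}
Write
\[
\varphi_i=\psi-\lambda_i,\qquad\dv\varphi_i=R_i+Z_i-2E,\qquad\Phi_i=\varphi_1\cdots\varphi_i .
\]
Each $Z_i$ is effective of degree $2m-L_i$. The fibres are unramified, and are disjoint from one another and from $D$. Define
\[
G=G_0=(\beta_1-3)E+Z_1+\dots+Z_r,\qquad G_i=G+R_1+\dots+R_i .
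\]
The divisor $G$ is Galois stable, so it is defined over $\F_{q^2}$. Directly from the definitions,
\begin{equation}\label{products}
\Phi_i^{-1}\Pi_{\beta_i-1}\subseteq L(G_i),\qquad \Phi_i^{-1}\varphi_i\Pi_{\beta_i-3}\subseteq L(G_{i-1}).
\end{equation}
Also $G_r=(\beta_{r+1}-3)E+\dv\Phi_r$, so that
\begin{equation}\label{end}
\deg G_r-(2g-2)=(\beta_{r+1}-m)m\ge\delta .
\end{equation}

\begin{proposition}\label{distance}
Every nonzero $\omega\in\Omega(G-D)$ has at least $\delta$ poles in $D$.
\end{proposition}

\begin{proof}
We work over $K$. If $\omega\in\Omega(G_r-D)$, the claim follows from \eqref{end}. Otherwise choose $i$ with $\omega\in\Omega(G_{i-1}-D)\setminus\Omega(G_i-D)$. Then $\omega/\Phi_i$ has a simple pole at $R_i$, with residue $\xi\ne0$. Let $c_P$ be its residue at $P\in D$. By \eqref{products} and the residue theorem,
\[
\sum_{P\in D}c_Pf(P)=-\Tr\big(\xi f(R_i)\big)\qquad(f\in\Pi_{\beta_i-1}).
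\]
Form $A_k$ and $B_k$ with $\varphi_i$ and $\beta_i$, and consider the pairing $\sum_Pc_Pf(P)f'(P)$ between the external direct sums $\bigoplus A_k$ and $\bigoplus B_k$. Its rank is at most the number of nonzero $c_P$. It vanishes on $A_k\times B_l$ for $k<l$, and its diagonal blocks are, up to sign, those of Lemma \ref{conic}. Its rank is therefore at least $\sum\rho_k$, which is at least $\delta$ by \eqref{good}.
\end{proof}

It matters here that $R_i$ is a single place: a differential over $K$ has a pole at all $L_i$ of its geometric points or at none.

\begin{proposition}\label{redundancy}
The code $C_\Omega(D,G)$ has redundancy at most $\frac\delta2(3+\ln(q^2/\delta))+O(q^2/\log q)$.
\end{proposition}

\begin{proof}
Proposition \ref{distance} shows in particular that $\Omega(G)=0$. So the redundancy is at most $\ell(G)=\deg G+1-g$. In block $j$ we have $\deg Z_i\le2\big(m-Y(\beta_1+2\kappa j)\big)+3$. Since $m-Y$ is decreasing and $r=O(q)$,
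\[
\deg G\le2m\sqrt\delta+\int_{2\sqrt\delta}^{\beta^*}\big(m-Y(\beta)\big)\,d\beta+O(\kappa q).
\]
Substituting $\beta=Y+\delta/Y$ turns the integral into
\[
\int_{\sqrt\delta}^m(m-Y)\Big(1-\frac\delta{Y^2}\Big)dY=\frac{m^2}2+\frac{3\delta}2-2m\sqrt\delta+\delta\ln\frac m{\sqrt\delta}.
\]
It remains to note that $g=m^2/2+O(q)$ and $\delta\ln(m/q)\le q$.
\end{proof}

We also justify the third line of the table in the introduction. The elements of the semigroup generated by $q$ and $m$ are $im-s$ with $0\le s\le\min(i,q)$. Such an element is a sum of two others in
\[
(s+1)(i-s+1)+(q-s)\max(0,i-s-q+1)
\]
ordered ways, and the improved code has one check for each element for which this is less than $\delta$. Put $u=(i-s)/q$ and $v=s/q\in[0,1]$. In the limit the condition is $uv<\theta$ for $u\le1$, and $u+v-1<\theta$ for $u>1$. This region has area $\theta+\theta\ln(1/\theta)+\theta^2/2$. It exceeds the value in Theorem \ref{thm:codes} by $\frac\theta2(\theta-1-\ln\theta)>0$.

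\section{Decoding}\label{sec:decode}

Let $(\varepsilon_P)_{P\in D}$ be an error vector of weight less than $\delta/2$, and put $S(f)=\sum_P\varepsilon_Pf(P)$. The received word determines $S$ on $L(G)$. We work over $K$ and extend $S$ one place at a time.

We use the following theorem of Gabidulin \cite{Gabidulin}. Let $U$ be a $K$-subspace of dimension $u$ of a finite extension $K'$ of $K$, and let $v<u$. The maps $U\to K'$ given by linearized polynomials $\sum_{j\le v}c_jX^{|K|^j}$ over $K'$ form a code of rank distance $u-v$. Errors of rank less than $(u-v)/2$ can be corrected in polynomial time.

\begin{proposition}\label{vote}
Given $S$ on $L(G_{i-1})$, one can compute $S$ on $L(G_i)$ in polynomial time.
\end{proposition}

\begin{proof}
Write $R=R_i$ and $\Phi=\Phi_i$. Since $G_{i-1}\geq G$ is nonspecial, the map $f\mapsto(f\Phi)(R)$ identifies $L(G_i)/L(G_{i-1})$ with $K(R)$. Choose any linear extension $S_0$ of the known functional to $L(G_i)$. Then
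\[
S(f)=S_0(f)+\Tr\big(\xi\,(f\Phi)(R)\big)
\]
for a unique $\xi\in K(R)$, which we must find.

Consider $\sigma(f,f')=S(ff'/\Phi)$ on $\bigoplus A_k\times\bigoplus B_k$. Its rank is less than $\delta/2$. By \eqref{products} it is known on $A_k\times B_l$ for $k<l$, and on $A_k\times B_k$ it is known up to the term $\Tr(\xi\,(ff')(R))$. Write $A_{<k}$ and $B_{>k}$ for the evident partial sums, and put
\begin{align*}
U_k&=\{f\in A_k:\sigma(f+f_0,B_{>k})=0\text{ for some }f_0\in A_{<k}\},\\
V_k&=\{f'\in B_k:\sigma(A_{<k},f'+f_0')=0\text{ for some }f_0'\in B_{>k}\}.
\end{align*}
These spaces are computable from the known blocks. On $U_k\times V_k$ the expression $\sigma(f+f_0,f'+f_0')$ is independent of the choice of $f_0$ and $f_0'$. It has the form
\[
b_k^\xi(f,f')=b_k^0(f,f')+\Tr\big(\xi\,(ff')(R)\big),
\]
with $b_k^0$ known. We define $b_k^{\xi'}$ by the same formula for any $\xi'\in K(R)$.

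By row and column reduction, $\codim U_k+\rank b_k^\xi$ is the increase in the rank of $\sigma$ when the rows $A_k$ are added to $A_{<k}$, using only the columns $B_{\ge k}$. This is at most the increase using all columns. So its sum over $k$ is at most $\rank\sigma$. The same holds for $V_k$. With $c_k=\codim U_k+\codim V_k$, we obtain
\begin{equation}\label{test}
\sum_k\big(c_k+2\rank b_k^\xi\big)<\delta\le\sum_k\rho_k .
\end{equation}

No other $\xi'$ satisfies \eqref{test}. If one did, averaging would give a $k$ with $\rank(b_k^\xi-b_k^{\xi'})<\rho_k-c_k$, contrary to Lemma \ref{conic}. It is therefore enough to compute a short list containing $\xi$.

By \eqref{test}, some $k$ satisfies $2\rank b_k^\xi<\rho_k-c_k$. Let $\overline U$ and $\overline V$ be the images of $\varphi_i^kU_k$ and $\varphi_i^{-k}V_k$ in $K(R)$, and put $u=\dim\overline U$ and $v=L_i-\dim\overline V$. The proof of Lemma \ref{conic} gives $u-v\ge\rho_k-c_k$. Using linear sections, regard $b_k^0$ and $b_k^\xi$ as pairings on $\overline U\times\overline V$; this does not increase their ranks. Choose a linear map $\mu\colon\overline U\to K(R)$ with $b_k^0(f,f')=\Tr(\mu(f)f')$.

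Let $\Lambda$ be the monic linearized polynomial of degree $|K|^v$ whose roots form the orthogonal complement of $\overline V$ for the trace. The map
\[
f\longmapsto\Lambda(\mu(f))+\Lambda(\xi f)\qquad(f\in\overline U)
\]
has the same rank as $b_k^\xi$, and this is less than $(u-v)/2$. Gabidulin decoding of $-\Lambda\circ\mu$ thus returns the polynomial $\Lambda(\xi X)$. Its linear coefficient gives $\xi$, because $\Lambda$ is separable. We carry out this computation for every $k$, and keep the candidate which satisfies \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codes}]
Propositions \ref{distance} and \ref{redundancy} give the parameters. To find $G$, draw $\lambda\in K$ at random, check its degree over $\F_{q^2}$, and factor \eqref{fibre} with $\psi=\lambda$. The irreducible factors correspond to the places in the fibre, so success can be verified. By Lemma \ref{pencil}, each of the $J$ choices takes $O(q)$ trials on average. Since $\log|K|=O(q)$, each trial takes expected polynomial time.

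The divisors $G_i$ have size polynomial in $q$, so their Riemann--Roch spaces can be computed in polynomial time. Applying Proposition \ref{vote} for $i=1,\dots,r$ gives $S$ on $L(G_r)$. This is the syndrome of $(\varepsilon_P/\Phi_r(P))_P$ for the one-point code $C_\Omega(D,(\beta_{r+1}-3)E)$ over $K$. That code has designed distance at least $\delta$ by \eqref{end}. The Feng--Rao algorithm \cite{FR1,Duursma}, which decodes up to half the designed distance in polynomial time, now recovers the error.
\end{proof}

\end{document}
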